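\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1in]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\lcm}{\operatorname{lcm}}
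\newcommand{\depth}{\operatorname{depth}}
\newcommand{\lotimes}{\otimes^{\mathbf L}}
\newcommand{\ls}{\leqslant}
\newcommand{\gs}{\geqslant}

\begin{document}

\title{Products of monomial ideals define dominant rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A product of two proper monomial ideals need not be Golod. We prove that, over any field, the residue class ring is nevertheless uniformly dominant. As over a Golod ring, Tor and Ext vanish only for trivial reasons, and every infinite minimal free resolution has maximal growth. We prove the same for products of comparable homogeneous ideals in characteristic zero, and for products with a Golod factor. We also show that the quotient of a regular local ring by an arbitrary non-principal product has no exact zero-divisors.
\end{abstract}
\maketitle

\section{Introduction}

Let $(R,\m,k)$ be a Noetherian local ring. All modules will be finitely generated. For an $R$-module $M$ we write $\Omega^iM$ for its $i$-th syzygy, and
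\[
P_M(t)=\sum_{i\gs 0}\dim_k\Tor_i^R(M,k)\,t^i
\]
for its Poincar\'e series. The ring is \emph{Golod} if $P_k(t)$ attains Serre's upper bound. Much of the value of this condition lies in what it says about modules other than $k$. For instance, over a Golod ring the vanishing of $\Tor_i^R(M,N)$ for $i\gg0$ forces $M$ or $N$ to have finite projective dimension \cite{Jor}.

Takahashi \cite{Tak1,Tak2} isolated a property which accounts for this behavior. The ring $R$ is \emph{dominant} if $k$ can be built from any non-zero object of the singularity category by finite sums, summands, shifts and mapping cones. It is \emph{uniformly dominant} if the number of cones needed is bounded. Kobayashi and Mifune have recently shown that Golod rings are uniformly dominant \cite{KM}.

Welker asked whether products of two proper ideals are always Golod. Let $I$ and $J$ be proper ideals of a regular local ring $S$. The ring $S/IJ$ is Golod if $I\cap J=IJ$ \cite{HS}, if $I=J$ is homogeneous in characteristic zero \cite{HH}, and if $\dim S=3$ \cite{LiV}. It was also believed to be Golod for monomial ideals \cite{SFW}, until De Stefani \cite{DS} found the counterexample
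\[
(x,y,z,w)\,(x^2,y^2,z^2,w^2)\subseteq k[x,y,z,w].
\]
VandeBogert then showed that every ideal of grade at least four has a subideal with which its product is not Golod \cite{Van}. Limbu and Vraciu showed that even a product of two Golod ideals may fail to be Golod \cite{LiV}. These examples leave the following question open.

\begin{question}\label{mainq}
Do the modules over $S/IJ$ still behave like modules over a Golod ring? More precisely, is $S/IJ$ dominant?
\end{question}

The answer is positive if one factor is the maximal ideal, because the ring is then Burch \cite{DKT,Tak1}. The closest further result that we know is due to Kimura, Mifune, Otake and Takahashi \cite[Section 5]{KMOT}. They prove dominance for products of the form $(t_1^{a_1},\ldots,t_r^{a_r})(t_1^{b_1},\ldots,t_r^{b_r})$, where $t_1,\ldots,t_r$ is a regular sequence.

We answer Question \ref{mainq} for all products of monomial ideals, and in several other cases. We say that an ideal is \emph{homogeneous in characteristic zero} if $S$ is the localization at the irrelevant ideal of a positively graded polynomial ring over a field of characteristic zero, and the ideal is generated by forms. The minimal number of generators is denoted by $\mu$.

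\begin{thmA}
Let $S$ be a regular local ring of dimension $n$, let $I,J$ be non-zero proper ideals, and set $R=S/IJ$. Assume one of the following.
\begin{enumerate}[(a)]
\item $I$ and $J$ are generated by monomials in the same regular sequence.
\item $I\subseteq J$, and $J$ is either homogeneous in characteristic zero or generated by monomials in a regular sequence.
\item $I$ and $J$ are homogeneous in characteristic zero, and $\mu(I\cap J)\ls\mu(IJ)$.
\item $S/I$ is Golod.
\end{enumerate}
Let $M$ be an $R$-module of infinite projective dimension. Then, in the derived category of $R$, a shift of $k$ is a direct summand of the Koszul complex of $\Omega^{n+1}M$. Moreover:
\begin{enumerate}[(1)]
\item $R$ is uniformly dominant, and $n$ mapping cones suffice.
\item If $\Tor_i^R(M,N)=0$ for $n+1$ consecutive values $i\gs n+2$, then $\pd_RN<\infty$.
\item If $\Ext^i_R(M,N)=0$ for $i\gg0$, then $\id_RN<\infty$.
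\item The series $(1+t)^nP_M(t)$ is bounded below, coefficientwise, by $t^{n+2}P_k(t)$.
\item $R$ satisfies the Auslander--Reiten conjecture. If $R$ is not a hypersurface, then every totally reflexive $R$-module is free.
\end{enumerate}
\end{thmA}

No assumption on $I$ is made in (b), and none on $J$ in (d). In particular, (b) covers every non-zero ideal of the form $J^2L$, with $J$ proper and homogeneous in characteristic zero.

We do not settle Question \ref{mainq} for arbitrary products. In that generality we prove the following weaker statement, which rules out some standard sources of non-trivial vanishing.

\begin{thmB}
Let $I,J$ be proper ideals of any regular local ring $S$. Then $S/IJ$ has infinite projective dimension over $S/\fc$ for every ideal $0\ne\fc\subsetneq IJ$. If $IJ$ is not principal, then $S/IJ$ has no exact zero-divisors.
\end{thmB}

In Section \ref{sec_burch} we introduce \emph{derived Burch} rings, and prove the conclusions of Theorem A for them. The definition retains from the Golod property only the behavior of one class in the first Koszul homology. In Section \ref{sec_products} we show that such a class can be found inside $(I\cap J)/IJ$, and we treat cases (b), (c) and (d). Section \ref{sec_monomial} deals with monomial ideals. Section \ref{sec_general} contains the proof of Theorem B and some questions.

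\section{Derived Burch rings}\label{sec_burch}

Let $(R,\m,k)$ be a local ring of embedding dimension $n$, and let $K$ be the Koszul complex on a minimal generating set of $\m$. We denote the derived category by $\D(R)$ and its shift by $\Sigma$.

\begin{definition}
Let $X$ be a complex of $R$-modules. A class $h\in H_j(X)$ is \emph{residual} over $R$ if some morphism $\Sigma^jk\to X$ in $\D(R)$ sends $1$ to $h$ in homology. The ring $R$ is \emph{derived Burch} if $H_1(K)$ contains a non-zero residual class.
\end{definition}

Residual classes are preserved by $R$-linear chain maps, and by restriction of scalars along surjections of local rings.

The name comes from the Burch rings of depth zero of \cite{DKT}, for which a non-zero class of $H_1(K)$ has a representative with coefficients in the socle. The next theorem is modeled on the construction of summands $k$ in syzygies over those rings \cite{DKT,DE}. Splitting $k$ off a Koszul complex in order to control Tor is also the idea behind \cite{AINS}.

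\begin{theorem}\label{summand}
Let $R$ be derived Burch, and let $M$ be a module with minimal free resolution $F$. For every $i\gs n+1$, the complex $\Sigma(k\otimes_RF_{i-1})$ is a direct summand of $K\otimes_R\Omega^iM$ in $\D(R)$.
\end{theorem}

\begin{proof}
Fix a morphism $\varphi\colon\Sigma k\to K$ which sends $1$ to a class $h\neq0$. Set $\Omega=\Omega^iM$, let $\iota\colon\Omega\to F_{i-1}$ be the inclusion, and let $F_{<i}$ be the subcomplex of $F$ formed by the terms of degree less than $i$. There is an exact triangle
\begin{equation}\label{triangle}
K\otimes\Sigma^{i-1}\Omega\longrightarrow K\otimes F_{<i}\longrightarrow K\otimes M\longrightarrow.
\end{equation}
Since $F$ is minimal, $k\otimes F_{<i}$ has zero differential. Hence $\Sigma^i(k\otimes F_{i-1})$ is a summand of $\Sigma k\otimes F_{<i}$, and $\varphi\otimes F_{<i}$ restricts to a morphism
\[
\Sigma^i(k\otimes F_{i-1})\longrightarrow K\otimes F_{<i}.
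\]
Its composite with the map to $K\otimes M$ is zero, because the source is concentrated in degree $i$, while $K\otimes M$ lies in degrees at most $n<i$. So it lifts to the first term of \eqref{triangle}. After shifting, we get a morphism
\[
\psi\colon\Sigma(k\otimes F_{i-1})\longrightarrow K\otimes\Omega .
\]
The composite of $\Sigma^{i-1}\Omega\to F_{<i}$ with the projection $F_{<i}\to\Sigma^{i-1}F_{i-1}$ is $\Sigma^{i-1}\iota$. Therefore, up to sign,
\begin{equation}\label{lift}
(K\otimes\iota)\circ\psi=\varphi\otimes F_{i-1}.
\end{equation}

We now construct a retraction. Let $K'$ be the kernel of the augmentation $K\to k$. Then $H_0(K')=0$ and $H_1(K')=H_1(K)$, so truncation gives a morphism $K'\to\Sigma H_1(K)$ in $\D(R)$ which is the identity on $H_1$. Choose a $k$-linear map $\xi\colon H_1(K)\to k$ with $\xi(h)=1$. Since $\Omega\subseteq\m F_{i-1}$, the map $K\otimes\iota$ takes values in $K'\otimes F_{i-1}$. Let $\rho$ be the composite
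\[
K\otimes\Omega\longrightarrow K'\otimes F_{i-1}\longrightarrow\Sigma H_1(K)\otimes F_{i-1}\xrightarrow{\ \xi\otimes1\ }\Sigma(k\otimes F_{i-1}).
\]
By \eqref{lift}, the morphism $\rho\psi$ induces the identity on homology, up to sign. Thus it is an isomorphism in $\D(R)$.
\end{proof}

\begin{lemma}\label{gor}
A Gorenstein derived Burch ring is a hypersurface.
\end{lemma}

\begin{proof}
Let $\varphi$ and $h$ be as above, and let $z\in K_j$ be a cycle with $j\gs1$. View $z$ as a chain map $\Sigma^jR\to K$. Up to sign, $h\cdot[z]$ is the image of $1$ under
\[
\Sigma k\otimes\Sigma^jR\xrightarrow{\ 1\otimes z\ }\Sigma k\otimes K\xrightarrow{\ \varphi\otimes1\ }K\otimes K\longrightarrow K,
\]
where the last map is the product. Koszul cycles of positive degree lie in $\m K$, so the first map is zero. Hence $h\cdot H_{\gs1}(K)=0$. If $R$ is Gorenstein, then $H(K)$ is a Poincar\'e duality algebra with top degree $n-\depth R$ by \cite{AG}. This forces $n-\depth R=1$.
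\end{proof}

\begin{corollary}\label{consequences}
All the conclusions of Theorem A hold for a derived Burch ring of embedding dimension $n$.
\end{corollary}

\begin{proof}
Assume $\pd_RM=\infty$, and set $\Omega=\Omega^{n+1}M$. Since $F_n\ne0$, Theorem \ref{summand} shows that $\Sigma k$ is a summand of $K\otimes\Omega$.

(1) Every non-zero object of the singularity category is a shift of such a module $M$, and there $\Omega$ is a shift of $M$. The complex $K\otimes\Omega$ has $n+1$ terms, each of which is a finite sum of copies of $\Omega$.

(2) Suppose that $\Tor_i^R(M,N)=0$ for $q\ls i\ls q+n$, where $q\gs n+2$. Then $X=\Omega\lotimes_RN$ has no homology in degrees $q-n-1,\ldots,q-1$. It follows that $H_{q-1}(K\otimes X)=0$. This module has $\Tor^R_{q-2}(k,N)$ as a summand, so $\pd_RN<\infty$.

(3) The complex $\mathbf R\!\operatorname{Hom}_R(K\otimes\Omega,N)$ has bounded homology. Hence so does its summand $\mathbf R\!\operatorname{Hom}_R(\Sigma k,N)$.

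(4) Applying $-\lotimes_Rk$ shows that $tP_k(t)$ is bounded above by $(1+t)^nP_\Omega(t)$. Moreover, $t^{n+1}P_\Omega(t)$ is bounded above by $P_M(t)$.

(5) Suppose that $\Ext^i_R(M,R)=0$ for $i\gg0$. Then $R$ is Gorenstein by (3), hence a hypersurface by Lemma \ref{gor}. If in addition $\Ext^i_R(M,M)=0$ for $i\gg0$, then $\id_RM<\infty$ by (3). Over a Gorenstein ring this contradicts $\pd_RM=\infty$. Both assertions follow, since a module $N$ of finite projective dimension with $\Ext_R^{>0}(N,R)=0$ is free.
\end{proof}

We will use Golod's resolution \cite[Theorem 5.2.2]{Avr}. Let $\mathcal B$ be a homogeneous basis of $H_{\gs1}(K)$. The ring $R$ is Golod if and only if $K$ has a trivial Massey operation $\gamma$ on $\mathcal B$. Here $\gamma(h)$ is a cycle representing $h$. If these cycles can be chosen with all pairwise products equal to zero, then one may take $\gamma(h_1,\ldots,h_p)=0$ for $p\gs2$.

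Given $\gamma$, let $V$ be the graded free $R$-module with basis $\{v_h\}_{h\in\mathcal B}$, where $|v_h|=|h|+1$, and let $\mathsf T(V)$ be its tensor algebra. Then $G=K\otimes_R\mathsf T(V)$ is a free resolution of $k$, with differential
\begin{equation}\label{golod}
\partial(u\otimes v_{h_1}\cdots v_{h_p})=\partial u\otimes v_{h_1}\cdots v_{h_p}+(-1)^{|u|}\sum_{j=1}^pu\,\gamma(h_1,\ldots,h_j)\otimes v_{h_{j+1}}\cdots v_{h_p}.
\end{equation}

\begin{lemma}\label{golodres}
If $R$ is Golod, then every class in $H_1(K)$ is residual. In particular, a singular Golod ring is derived Burch.
\end{lemma}

\begin{proof}
Residual classes form a subspace, so it is enough to consider $h\in\mathcal B$ of degree one. Let $G'$ be the $K$-submodule of $G$ generated by the empty word and by the words ending in $v_h$. By \eqref{golod} it is a subcomplex, and there is an exact sequence $0\to K\to G'\to\Sigma^2G\to0$. The connecting morphism $\Sigma k\simeq\Sigma G\to K$ sends $1$ to $\pm[\partial v_h]=\pm h$.
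\end{proof}

\section{Products that are derived Burch}\label{sec_products}

From now on, $(S,\n,k)$ is a regular local ring and $x_1,\ldots,x_n$ is a regular system of parameters. For an $S$-module $X$, let $K(X)$ be the Koszul complex of $X$ on $x_1,\ldots,x_n$, with exterior variables $e_1,\ldots,e_n$. Its homology is $\Tor^S(X,k)$. For a proper ideal $\fa$ we identify $H_1(K(S/\fa))$ with $\fa/\n\fa$. The element $\sum r_ix_i\in\fa$ corresponds to the cycle $\sum r_ie_i$.

\begin{definition}
A proper ideal $L\subseteq S$ is \emph{Tor-vanishing} if the map $\Tor^S_i(L^2,k)\to\Tor_i^S(L,k)$ induced by the inclusion is zero for every $i$.
\end{definition}

For polynomial rings, the next lemma is known from work on Golod powers \cite{HH,Mal,NV}. We include the short proof.

\begin{lemma}\label{torvan}
A proper ideal $L$ is Tor-vanishing if it is homogeneous in characteristic zero, or if it is generated by monomials in a regular sequence.
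\end{lemma}

\begin{proof}
In the homogeneous case we may compute over the polynomial ring. Let $K$ be its Koszul complex, with $\deg e_i=\deg x_i=d_i$. Consider the derivation $D=\sum d_ie_i\,\partial/\partial x_i$ of $K$. Checking on generators, we see that $\partial D+D\partial$ is multiplication by the internal degree. Moreover, $D(L^2K)\subseteq LK$. Thus a cycle $z\in L^2K$ of internal degree $d>0$ is the boundary of $D(z)/d\in LK$.

Next, let $L$ be a monomial ideal in a polynomial ring over any field. Let $z\in L^2K$ be a cycle of multidegree $\alpha\neq0$, and choose $i$ with $\alpha_i>0$. For a basis element $ue_F$ of multidegree $\alpha$, with $u$ a monomial, set $s(ue_F)=(u/x_i)\,e_i\wedge e_F$ if $i\notin F$, and $s(ue_F)=0$ if $i\in F$. Then $\partial s+s\partial$ is the identity in multidegree $\alpha$. If $u\in L^2$ is divisible by $x_i$, then $u/x_i\in L$. Thus $z$ is the boundary of $s(z)\in LK$.

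Finally, let $t_1,\ldots,t_r\in\n$ be a regular sequence, and map $P=\ZZ[T_1,\ldots,T_r]$ to $S$ by $T_i\mapsto t_i$. Let $L_0\subseteq P$ be generated by monomials. Then $P/L_0$ has a finite filtration whose factors are quotients of $P$ by subsets of the variables. Every subsequence of $t_1,\ldots,t_r$ is regular, so
\begin{equation}\label{indep}
\Tor_i^P(P/L_0,S)=0\quad\text{for all } i>0.
\end{equation}
Hence $L_0\lotimes_PS\simeq L_0S$. Since $L_0$ is free over $\ZZ$, we obtain isomorphisms
\begin{equation}\label{basechange}
\Tor^S_i(L_0S,k)\cong\Tor_i^P(L_0,k)\cong\Tor_i^{k[T]}(L_0k[T],k),
\end{equation}
which are compatible with inclusions of monomial ideals. This reduces the claim to the previous case.
\end{proof}

The following criterion is the main tool. For $L=\n$, its hypothesis is the Burch condition $\n(\fa:\n)\neq\n\fa$. The proof starts with the usual argument showing that $S/L^2$ is Golod, as in \cite{HH,RS}. We then transfer information from that Golod ring to $S/\fa$, which need not be Golod.

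\begin{proposition}\label{criterion}
Let $L$ be a Tor-vanishing ideal, and let $\fa\subseteq L^2$ be an ideal such that
\[
\fa\cap\n(\fa:L)\ne\n\fa.
\]
Then $R=S/\fa$ is derived Burch.
\end{proposition}

\begin{proof}
Set $T=S/L^2$ and $C=S/L$. Since $\fa\subseteq L^2\subseteq\n^2$, the complexes $K(R)$ and $K(T)$ are Koszul complexes on minimal generating sets. By assumption, $K(T)\to K(C)$ is zero on homology of positive degree. So a basis of $H_{\gs1}(K(T))$ can be represented by cycles in $LK(T)$, and any two of these multiply to zero.

Let $G$ be the corresponding resolution \eqref{golod} of $k$ over $T$, with $\gamma(h_1,\ldots,h_p)=0$ for $p\gs2$. Define $G\to K(C)$ to be the natural map on $K(T)$, and zero on all words of positive length. It is a chain map, because every $\gamma(h)$ vanishes in $K(C)$. Therefore $1\in H_0(K(C))$ is residual over $T$. As $T$ is a quotient of $R$, it is also residual over $R$.

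Now choose $f\in\fa\smallsetminus\n\fa$ of the form $f=\sum r_ix_i$, with all $r_i\in\fa:L$. The cycle $z=\sum r_ie_i$ of $K(R)$ represents the non-zero class of $f$, and $Lz=0$. Multiplication by $z$ thus gives an $R$-linear chain map $\Sigma K(C)\to K(R)$ which sends $1$ to $z$. It follows that $[z]$ is residual.
\end{proof}

\begin{theorem}\label{products}
Let $I,J$ be non-zero proper ideals such that $I+J$ is Tor-vanishing. Assume that either $I\cap J=IJ$, or some minimal generator of $IJ$ lies in $\n(I\cap J)$. Then $S/IJ$ is derived Burch.
\end{theorem}

\begin{proof}
If $I\cap J=IJ$, then $S/IJ$ is Golod by the theorem of Herzog and Steurich \cite{HS}. It is singular, so Lemma \ref{golodres} applies. In the other case, set $L=I+J$ and $\fa=IJ$. Then $\fa\subseteq L^2$ and $I\cap J\subseteq\fa:L$, so Proposition \ref{criterion} applies.
\end{proof}

\begin{corollary}\label{bc}
In cases (b) and (c) of Theorem A, the ring $S/IJ$ is derived Burch.
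\end{corollary}

\begin{proof}
In both cases $I+J$ is Tor-vanishing by Lemma \ref{torvan}. In (b) we have $0\ne IJ\subseteq\n I=\n(I\cap J)$. In (c), consider the map $IJ/\n IJ\to(I\cap J)/\n(I\cap J)$. If it has a kernel, then some minimal generator of $IJ$ lies in $\n(I\cap J)$. Otherwise it is bijective by the assumption on $\mu$, and $IJ=I\cap J$ by Nakayama's lemma.
\end{proof}

De Stefani asked whether a product with a Golod factor is Golod \cite[Section 5]{DS}. Although the answer is negative \cite{LiV}, the following is true.

\begin{proposition}\label{golodfactor}
If $I,J$ are non-zero proper ideals and $S/I$ is Golod, then $R=S/IJ$ is derived Burch.
\end{proposition}

\begin{proof}
Set $A=S/I$. For $b\in J$, multiplication by $b$ is an $R$-linear map $A\to R$. On first Koszul homology it induces the map $I/\n I\to IJ/\n IJ$ which sends $[a]$ to $[ab]$. So it suffices to find $a\in I$ such that $[a]\in H_1(K(A))$ is residual and $aJ\not\subseteq\n IJ$.

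Choose the parameters so that $I=(x_1,\ldots,x_r)+I'$, with $I'\subseteq(x_{r+1},\ldots,x_n)^2$. For $a\in I'$, the class $[a]$ comes from the Koszul complex of $A$ on its minimal generators $x_{r+1},\ldots,x_n$. It is therefore residual by Lemma \ref{golodres}, and we are done unless $I'J\subseteq\n IJ$.

In the remaining case, $IJ=(x_1,\ldots,x_r)J$ by Nakayama's lemma, so we may replace $I$ by $(x_1,\ldots,x_r)$. Then $K(A)$ is isomorphic in $\D(A)$ to a direct sum of shifts of $k$, and all of its homology classes are residual.
\end{proof}

\section{Products of monomial ideals}\label{sec_monomial}

For monomial ideals, the alternative required in Theorem \ref{products} always holds. This comes from an exchange argument.

\begin{lemma}\label{exchange}
Let $I_0$ and $J_0$ be monomial ideals. Suppose that there are minimal monomial generators $a$ of $I_0$ and $b$ of $J_0$ with $\gcd(a,b)\ne1$. If such a pair is chosen with $\deg(ab)$ as small as possible, then $ab$ is a minimal generator of $I_0J_0$.
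\end{lemma}

\begin{proof}
Suppose not. Then $a'b'$ properly divides $ab$, for some minimal monomial generators $a'$ of $I_0$ and $b'$ of $J_0$. If $a'=a$, then $b'$ properly divides $b$, which is impossible. So $a'\neq a$, and in the same way $b'\ne b$.

Now $a'$ divides $ab$ but does not divide $a$, hence $\gcd(a',b)\neq1$. The choice of $(a,b)$ gives $\deg a'\gs\deg a$. By symmetry, $\deg b'\gs\deg b$. This contradicts $\deg(a'b')<\deg(ab)$.
\end{proof}

\begin{theorem}\label{monomial}
Let $I,J$ be non-zero proper ideals generated by monomials in a regular sequence $t_1,\ldots,t_r$ of $S$. Then $S/IJ$ is derived Burch.
\end{theorem}

\begin{proof}
Write $I=I_0S$ and $J=J_0S$, with $I_0,J_0$ monomial ideals of $P=\ZZ[T_1,\ldots,T_r]$. The ideal $I+J$ is Tor-vanishing by Lemma \ref{torvan}.

Suppose first that every minimal generator of $I_0$ is coprime to every minimal generator of $J_0$. Then $I_0\cap J_0=I_0J_0$, so the sequence
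\[
0\longrightarrow P/I_0J_0\longrightarrow P/I_0\oplus P/J_0\longrightarrow P/(I_0+J_0)\longrightarrow0
\]
is exact. By \eqref{indep} it stays exact after tensoring with $S$. Hence $I\cap J=IJ$.

Otherwise, take $a$ and $b$ as in Lemma \ref{exchange}. By \eqref{basechange} with $i=0$, the image of $ab$ in $S$ is a minimal generator of $IJ$. It lies in $\n(I\cap J)$, because
\[
ab=\gcd(a,b)\cdot\lcm(a,b).
\]
In both cases Theorem \ref{products} applies.
\end{proof}

\begin{proof}[Proof of Theorem A]
The ring $R$ is derived Burch by Theorem \ref{monomial}, Corollary \ref{bc} or Proposition \ref{golodfactor}. Its embedding dimension is $n$, since $IJ\subseteq\n^2$. Now apply Corollary \ref{consequences}.
\end{proof}

\begin{example}
The product of $I=(ax,by,cz,dw)$ and $J=(a,b,c,d)$ in $k[a,b,c,d,x,y,z,w]$ is not Golod, since two classes in the second Koszul homology have a non-zero product \cite[Section 2]{DS}. The pair $(ax,a)$ is as in Lemma \ref{exchange}. Thus the class of $a^2x$, which is represented by $ax\,e_a$, is residual.
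\end{example}

Products of monomial ideals satisfy the strong-GCD condition \cite{SFW}. This asks for a linear order on the minimal generators such that, whenever $u\prec v$ are coprime, some generator $w\neq v$ with $u\prec w$ divides $uv$. That condition alone does not imply the conclusions of Theorem A.

\begin{example}
For $i\in\ZZ/7\ZZ$, let $u_i=x_ix_{i+1}x_{i+2}$. Up to a relabeling of the variables, $(u_0,\ldots,u_6)$ is the Stanley--Reisner ideal of the boundary of the cyclic $4$-polytope with seven vertices. It is therefore Gorenstein of height three, and the residue class ring is not derived Burch by Lemma \ref{gor}.

The coprime pairs are $\{u_i,u_{i+3}\}$, and both $u_{i+1}$ and $u_{i+2}$ divide $u_iu_{i+3}$. In the order
\[
u_1\prec u_3\prec u_5\prec u_4\prec u_6\prec u_2\prec u_0,
\]
the larger of $u_{i+1},u_{i+2}$ exceeds the smaller of $u_i,u_{i+3}$ for each $i$. So the strong-GCD condition holds.
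\end{example}

\section{Arbitrary products and further questions}\label{sec_general}

Levin and Vasconcelos proved that, over a singular local ring, a non-zero module of the form $\m M$ has infinite projective dimension \cite{LV}. The next theorem extends this from the maximal ideal to other ideals. We use Tate's acyclic closure of the residue field, which is a minimal free resolution by the theorem of Gulliksen and Schoeller \cite[Theorem 6.3.5]{Avr}.

\begin{theorem}\label{LVgen}
Let $I\subseteq S$ be a proper ideal, and let $Q=S/\fc$, where $0\neq\fc\subseteq\n I$. If $M$ is a $Q$-module with $IM\ne0$, then $\pd_QIM=\infty$.
\end{theorem}

\begin{proof}
Since $IM\ne0$, there are an element $y\in M$ and a $Q$-linear map $\pi\colon IM\to k$ such that the map $\alpha\colon IQ\to k$, given by $\alpha(a)=\pi(ay)$, is non-zero. As $\alpha$ factors through $IM$, it is enough to show that $\Tor_{2j}^Q(\alpha,k)\ne0$ for all $j\gs1$.

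Choose generators $a_0,\ldots,a_s$ of $I$ with $\alpha(a_0)=1$ and $\alpha(a_i)=0$ for $i>0$. Pick $g\in\fc\smallsetminus\n\fc$, and write $g=\sum b_ia_i$ with $b_i\in\n$. Adjoin to $Q$ exterior variables $E_i$ of degree one and a divided power variable $U$ of degree two, to form
\[
X=Q\Big\langle E_0,\ldots,E_s,U\ \Big|\ \partial E_i=a_i,\ \ \partial U=\sum b_iE_i\Big\rangle .
\]

Choose $A_0,\ldots,A_s,B\in K(S)_1$ with $\partial A_i=a_i$ and $\partial B=b_0$. The cycle $\sum b_iA_i$ of $K(Q)$ represents the non-zero class of $g$. Since $\fc\subseteq\n^2$, we can extend $K(Q)$ to an acyclic closure $Y$ of $k$ over $Q$ in which one variable $V$ of degree two satisfies $\partial V=\sum b_iA_i$.

Let $\phi\colon X\to Y$ be the map of DG $Q$-algebras with $\phi(E_i)=A_i$ and $\phi(U^{(j)})=V^{(j)}$. Let $\theta\colon X\to Y$ be the $Q$-linear derivation over $\phi$, of degree $-1$, determined by
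\[
\theta(E_0)=1,\qquad\theta(E_i)=0\ \text{ for }i>0,\qquad\theta(U^{(j)})=-BV^{(j-1)}.
\]
We claim that $\partial\theta+\theta\partial=0$. This is clear on the $E_i$. On $U^{(j)}$ the left-hand side equals
\[
\big(-b_0V^{(j-1)}+B(\partial V)V^{(j-2)}\big)+\big(b_0V^{(j-1)}+(\partial V)BV^{(j-2)}\big)=0,
\]
where $V^{(-1)}=0$.

The complex of free modules $\Sigma^{-1}X_{\gs1}$ is augmented to $IQ$ by $E_i\mapsto a_i$. By the claim, $\theta$ is a chain map from this complex to $Y$ lying over $\alpha$. By the comparison theorem, it factors up to homotopy through a free resolution of $IQ$ and a lifting of $\alpha$. Both $X\otimes_Qk$ and $Y\otimes_Qk$ have zero differential, and
\[
\theta(E_0U^{(j)})=V^{(j)}+A_0BV^{(j-1)}
\]
is non-zero in $Y\otimes_Qk$. Therefore $\Tor^Q_{2j}(\alpha,k)\neq0$.
\end{proof}

Recall that non-zero elements $z,w$ in the maximal ideal of a local ring form a pair of \emph{exact zero-divisors} if $(0:z)=(w)$ and $(0:w)=(z)$.

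\begin{proof}[Proof of Theorem B]
Set $R=S/IJ$. For the first assertion, apply Theorem \ref{LVgen} to $M=J/\fc$, for which $IM=IJ/\fc\neq0$.

Now let $z,w$ be exact zero-divisors of $R$. We may assume that $S$ is complete. Let $S'=S[[Z,W]]$, with maximal ideal $\n'$, and map $Q'=S'/(ZW)$ onto $R$ by $Z\mapsto z$ and $W\mapsto w$. The periodic free resolution of $Q'/(Z)$ over $Q'$ stays acyclic after tensoring with $R$. Since $Q'/(Z)$ is a regular ring, $k$ has a finite resolution by free $Q'/(Z)$-modules. Hence $\Tor_i^{Q'}(k,R)=0$ for $i\gg0$, that is, $\pd_{Q'}R<\infty$.

Let $\fb$ be the kernel of $S'\to R$. Its image in $\n'/\n'^2$ is two-dimensional, and is a complement to $\n/\n^2$. A non-zero ideal of finite projective dimension contains a non-zerodivisor. So, by prime avoidance, some $t_1\in\fb\smallsetminus\n'^2$ is a non-zerodivisor on $Q'$. By Nagata's change of rings theorem \cite[Theorem 2.2.3]{Avr}, passing to the quotient by such an element keeps the projective dimension of $R$ finite. Repeating this step, we find a $Q'$-regular sequence $t_1,t_2\in\fb$, linearly independent modulo $\n'^2$, such that $R$ has finite projective dimension over $Q=Q'/(t_1,t_2)$.

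The map $S\to S'/(t_1,t_2)$ is a surjection of regular local rings of equal dimension, hence an isomorphism. Thus $Q=S/(g)$ for some $g\in IJ$, and $g\ne0$ because $\dim Q=\dim S-1$. The first assertion now gives $IJ=(g)$.
\end{proof}

For homogeneous ideals in characteristic zero, Theorem \ref{products} reduces Question \ref{mainq} to the following.

\begin{question}
Suppose that $IJ\ne I\cap J$, and that a minimal generating set of $IJ$ extends to one of $I\cap J$. Is $S/IJ$ dominant?
\end{question}

Huneke proved that $S/IJ$ is not Gorenstein when $I$ and $J$ have height at least two and $S$ is unramified \cite{Hun}. For the products covered by Theorem A, conclusion (5) strengthens this, and it needs no assumption on ramification.

\begin{question}
If $IJ$ is not principal, is every totally reflexive module over $S/IJ$ free?
\end{question}

\end{document}
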